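\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qed}{\rule{2.5mm}{3mm}}
\newenvironment{proof}{{\noindent \sc Proof. }}{\hfill $\Qed$\par\medskip}
\newenvironment{proofof}[1]{{\noindent \sc Proof of #1. }}{\hfill $\Qed$\par\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\begin{center}
{\bf\large ON INTERSECTION DENSITY OF TRANSITIVE GROUPS\\
OF DEGREE CLOSE TO A PRIME POWER}
\end{center}
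\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A set of permutations is {\em intersecting} if any two of its members agree
at some point. The {\em intersection density} of a transitive group is the
size of its largest intersecting set divided by the order of a point
stabilizer. It equals $1$ whenever the degree is a prime power $q^a$.
We show that multiplying the degree by a constant can make the density almost
as large as the degree. For every prime $q$ and every $\varepsilon>0$ there is
an integer $m$ such that, for all large $a$, some solvable transitive group of
degree $n=mq^a$ has intersection density at least $n^{1-\varepsilon}$.
If $m$ may grow like a power of $\log n$, then density $n/(\log n)^{O(1)}$ is
attained, for every fixed $q$, by a normal $q$-subgroup. We also show that the
threshold in Isbell's conjecture on derangements of $q$-power order can be as
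large as a fixed power of $m$ when $q$ is allowed to vary. The constructions
use skew polynomials, generic matrices and formal power series.
\end{abstract}

\begin{quotation}
\noindent {\em Keywords:} intersection density, derangement, Isbell's
conjecture, division algebra.
\end{quotation}

\begin{quotation}
\noindent {\em Math. Subj. Class.:} 05C25, 05D05, 20B05.
\end{quotation}

\section{Introductory remarks}
\label{sec:intro}

In what follows $q$ is a prime and all permutation groups are finite.

Let $G$ be a transitive permutation group on a set $V$. A subset
$\F\subseteq G$ is {\em intersecting} if $x^{-1}y$ has a fixed point for all
$x,y\in\F$, and an element without fixed points is a {\em derangement}.
The {\em intersection density} of $G$, introduced in \cite{LSP}, is
$$
\rho(G)=\frac{\max\{|\F|\colon \F\subseteq G \textrm{ is intersecting}\}}{|G_v|},
$$
where $G_v$ is a point stabilizer. Meagher, Razafimahatratra and Spiga
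\cite{MRS} raised the problem of finding $I(n)$, the largest intersection
density of a transitive group of degree $n$. They proved that $I(n)\le n/3$
for $n\ge 3$, and this was improved in \cite{CGS} to $I(n)\le n/4$ for $n>30$.
See \cite[Section~3.10]{Harper} for a survey.

The conjectures in \cite{MRS} express the expectation that $I(n)$ is small
when $n$ has a simple factorization. Indeed $I(q^a)=1$, and $I(2p)=2$ for odd
primes $p$ (see \cite{HKMM,R}). Hujdurovi\'c, Kutnar, Kuzma, Maru\v si\v c,
Miklavi\v c and Orel \cite{HKKMMO} disproved the conjecture that $I(pq)=1$ for
odd primes $p>q$. To a nonzero cyclic code of length $m$ over $\FF_q$ having no
word of weight $m$ they attached a group of degree $mq$ and density $q$,
and they found such codes when $m=(q^k-1)/(q-1)$ is a prime. Further examples
of degree $pq$ appear in \cite{BMR}.

This raises the question of how much of the equality $I(q^a)=1$ remains true
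in degree $mq^a$ when $m$ is small. It is a quantitative form of an old
problem. In the groups from \cite{HKKMMO} with $q\nmid m$, a whole Sylow
$q$-subgroup is intersecting. The following conjecture, due to Isbell
\cite{Isbell} for $q=2$ and considered for all primes by Cameron, Frankl and
Kantor \cite{CFK}, says that this cannot happen when $a$ is large.

\begin{conjecture}
\label{conj:isbell}
For every prime $q$ and every positive integer $m$ coprime to $q$ there is an
integer $a_0$ such that every transitive group of degree $mq^a$, $a\ge a_0$,
contains a derangement of $q$-power order.
\end{conjecture}

Let $f_q(m)$ be the least such $a_0$, with $f_q(m)=\infty$ if there is none.
The best earlier lower bounds known to us have order $(\log m)^2$. They are
due to Spiga, building on a construction of Suzuki (see the discussion in
\cite{CER}).

Our first result shows that no bound $I(mq^a)\le C(m,q)\,q^{\gamma a}$ holds
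with an exponent $\gamma<1$ independent of $m$.

\begin{theorem}
\label{the:fixed}
Let $q$ and $k$ be primes such that $k$ does not divide $q(q-1)$, and let
$m=\frac{q^k-1}{q-1}$. For every positive integer $N$ there is a solvable
transitive group of degree $mq^{(k-1)N}$ whose intersection density equals
$$
q^{(k-1)(N-\lfloor N/k\rfloor)}.
$$
\end{theorem}

\begin{corollary}
\label{cor:fixed}
With $q$, $k$ and $m$ as in Theorem~\ref{the:fixed}, we have
$I(mq^a)\ge q^{(1-1/k)a-k}$ for all $a\ge1$. In particular, for every prime
$q$ and every $\varepsilon>0$ there is an $m$ such that
$I(n)\ge n^{1-\varepsilon}$ for all sufficiently large $n$ of the form $mq^a$.
Both bounds are witnessed by solvable groups.
\end{corollary}

If $m$ grows slowly, the loss $n^{\varepsilon}$ can be replaced by a power of
$\log n$, and the intersecting set can be taken to be a normal $q$-subgroup.
We have not tried to optimize the constant $500$.

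\begin{theorem}
\label{the:generic}
Let $q$ be a prime. For every sufficiently large $a$ there exist an integer
$m\le a^{500}$ coprime to $q$ and a transitive group $G$ of degree $n=mq^a$
which has an intersecting normal $q$-subgroup of index at most $a^{500}$.
In particular,
$$
I(n)\ge\rho(G)\ge \frac{n}{(\log_2 n)^{500}}.
$$
\end{theorem}

The last result shows that Conjecture~\ref{conj:isbell} cannot hold with a
threshold $m^{o(1)}$ which is uniform in $q$.

\begin{theorem}
\label{the:isbell}
For every odd prime $q$ there exist an integer $m<16q^6$ coprime to $q$ and a
solvable transitive group of degree $mq^{q-1}$ and intersection density
$q^{q-1}$ which has no derangement of $q$-power order. Consequently
$f_q(m)\ge q>(m/16)^{1/6}$.
\end{theorem}

These theorems do not settle Conjecture~\ref{conj:isbell}, nor do they improve
the order of the lower bound on $f_q(m)$ for a fixed $q$ (see
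Remark~\ref{rem:final}).

Several ideas are borrowed from earlier work. The case $N=k-1$ of
Theorem~\ref{the:fixed} gives back Spiga's bound of order $(\log m)^2$, and no
novelty is claimed for $N<k$. Crestani and Spiga \cite{CS} used a $p$-adic
analytic group to construct intransitive $p$-groups with boundedly many long
orbits and no derangements; Lemma~\ref{lem:skew} is in the same spirit.
Pro-$q$ groups built from generic matrices go back to Zubkov \cite{Zubkov}.
Groups of order about $q^q$ with fewer than $q^3$ conjugacy classes were found
by Kov\'acs and Leedham-Green \cite{KLG}, and the pigeonhole argument for
diagonal subgroups is familiar from work on covering subgroups (see
\cite{Praeger}).

Section~\ref{sec:degree} contains general observations and extends the
construction from \cite{HKKMMO} to degree $mq^a$. Section~\ref{sec:tools}
contains three algebraic lemmas, one for each theorem, and the theorems are
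proved in Section~\ref{sec:families}.

\section{Transitive groups of degree $mq^a$}
\label{sec:degree}

For a subgroup $U$ of a finite group $G$, let $\rho(G,U)$ be the intersection
density of the permutation group induced by $G$ on the left cosets of $U$.
An element of $G$ has a fixed point precisely when it is conjugate to an
element of $U$. The action need not be faithful. However, an intersecting set
remains intersecting after multiplication by the kernel, and so $\rho(G,U)$ is
still the maximum of $|\F|/|U|$ over all intersecting sets $\F\subseteq G$.

The following lemma is standard. Its first part is the clique-coclique bound.

\begin{lemma}
\label{lem:basic}
Let $U$ be a subgroup of a finite group $G$.
\begin{enumerate}[(i)]
\itemsep=0pt
\item If $S\subseteq G$ is nonempty and $x^{-1}y$ is a derangement for all
distinct $x,y\in S$, then $\rho(G,U)\le |G:U|/|S|$.
\item If $U\le P\trianglelefteq G$ and every element of $P$ is conjugate in
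$G$ to an element of $U$, then $P$ is intersecting and $\rho(G,U)=|P:U|$.
\item $\rho(G\times\ZZ_s,U\times 1)\ge\rho(G,U)$. Hence $I(ns)\ge I(n)$ for
all positive integers $n$ and $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\F$ be intersecting. If $f_1x_1^{-1}=f_2x_2^{-1}$ with $f_i\in\F$ and
$x_i\in S$, then $f_2^{-1}f_1=x_2^{-1}x_1$, which forces $x_1=x_2$ and
$f_1=f_2$. Thus $|\F||S|\le|G|$, proving (i). In (ii) the subgroup $P$ is
intersecting and the elements outside $P$ are derangements, so (i) applies to a
transversal of $P$. For (iii), note that $\F\times 1$ is intersecting.
\end{proof}

We first observe that the density is unbounded in degree $mq^a$ as soon as the
construction from \cite{HKKMMO} applies in degree $mq$.

\begin{proposition}
\label{pro:lift}
Let $m$ be coprime to $q$. If there is a cyclic code over $\FF_q$ of length $m$
and dimension $k\ge1$ with no word of weight $m$, then
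$I(mq^a)\ge q^{\lceil a/k\rceil}$ for all $a\ge1$.
\end{proposition}

\begin{proof}
Passing to a nonzero cyclic subcode only strengthens the conclusion, so we may
assume that the code is minimal. By the trace description of minimal cyclic
codes (see \cite[Chapter~4]{HP}), it consists of the words
$(\Tr(c\zeta^i))_{i\in\ZZ_m}$, $c\in K$, where $\zeta^m=1$, the field
$K=\FF_q(\zeta)$ has degree $k$, and $\Tr\colon K\to\FF_q$ is the trace.

Put $N=\lceil a/k\rceil$, $R=\FF_q[t]/(t^N)$ and $A=K[t]/(t^N)$. Extend $\Tr$
coefficientwise to an $R$-linear surjection $A\to R$, with kernel $W$.
The abelian group $H=\ZZ_m\times(1+tA)$ acts on the additive group $A$, the
element $(i,u)$ acting as multiplication by $\zeta^iu$. Regard $Z=1+tR$ as a
subgroup of $H$, and let
$$
G=A\rtimes H,\qquad P=A\rtimes Z,\qquad U=W\rtimes Z.
$$
A nonzero $x\in A$ can be written as $t^dcu$ with $c\in K^*$ and $u\in 1+tA$.
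By assumption $\Tr(c\zeta^i)=0$ for some $i$. Then $(i,u^{-1})$ maps $x$ to
$t^dc\zeta^i\in W$ and centralizes $Z$. Hence every element of $P$ is conjugate
to an element of $U$, and $\rho(G,U)=q^N$ by Lemma~\ref{lem:basic}(ii).
The degree is $|G:U|=mq^{k(N-1)+1}$, which divides $mq^a$, so
Lemma~\ref{lem:basic}(iii) completes the proof.
\end{proof}

\begin{example}
{\rm
For odd $m>1$ the binary even weight code has no word of weight $m$, so
$I(2^am)\ge 2^{a/(m-1)}$. Thus, for odd $m$, the sequence $I(2^am)$ is bounded
if and only if $m=1$. The ternary $[11,5]$ code from \cite{HKKMMO} gives
$I(11\cdot3^a)\ge 3^{a/5}$.
}
\end{example}

\section{Skew polynomials, generic matrices and power series}
\label{sec:tools}

Let $k$ be a prime not dividing $q(q-1)$, let $K=\FF_{q^k}$, and let
$\sigma\colon c\mapsto c^q$ be the Frobenius automorphism of $K$. For $N\ge1$
let $\OO$ be the ring of all expressions $\sum_{i=0}^Nc_i\pi^i$, $c_i\in K$,
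with multiplication determined by
$$
\pi c=\sigma(c)\pi \quad (c\in K),\qquad \pi^{N+1}=0.
$$
An element is a unit if and only if $c_0\ne0$. The elements with all
coefficients in $\FF_q$ form a subring $\FF_q[\pi]$. The subrings $K[\pi^k]$
and $\FF_q[\pi^k]$ are defined similarly, and the latter is central. An element
$1+c_d\pi^d+c_{d+1}\pi^{d+1}+\cdots$ with $1\le d\le N$ and $c_d\ne0$ is said
to have {\em depth} $d$.

\begin{lemma}
\label{lem:skew}
The following hold for conjugation by the unit group $\OO^*$.
\begin{enumerate}[(i)]
\itemsep=0pt
\item An element of depth not divisible by $k$ has a conjugate in $\FF_q[\pi]$.
\item An element of $K[\pi^k]\setminus\FF_q[\pi^k]$ has no conjugate in
$\FF_q[\pi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x=1+\sum_{i\ge d}c_i\pi^i$ have depth $d$, where $k\nmid d$. The fixed
field of $\sigma^d$ is $\FF_q$. Conjugation by $\lambda\in K^*$ multiplies
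$c_d$ by $\lambda/\sigma^d(\lambda)$. The homomorphism
$\lambda\mapsto\lambda/\sigma^d(\lambda)$ has kernel $\FF_q^*$, so its image is
the subgroup of order $m=(q^k-1)/(q-1)$. Since
$\gcd(m,q-1)=\gcd(k,q-1)=1$, this subgroup is a complement to $\FF_q^*$ in
$K^*$. We may therefore assume that $c_d\in\FF_q^*$.

Suppose that $d<j\le N$ and that $c_i\in\FF_q$ for all $i<j$. For $w\in K$ put
$y=1+w\pi^{j-d}$. Then
$$
yxy^{-1}=x+(yx-xy)y^{-1}\equiv x+c_d\bigl(w-\sigma^d(w)\bigr)\pi^j
\pmod{\pi^{j+1}}.
$$
The $\FF_q$-linear map $w\mapsto w-\sigma^d(w)$ has kernel $\FF_q$ and takes
values of trace zero, so its image is $\ker\Tr$. As $k\ne q$, we have
$K=\FF_q\oplus\ker\Tr$. Hence $w$ can be chosen so that
$c_j+c_d(w-\sigma^d(w))\in\FF_q$. The claim follows by induction on $j$.

(ii) Let $c\pi^d$ be the first term of $x$ whose coefficient is not in $\FF_q$,
and let $z$ be the sum of the preceding terms. Then $k\mid d$ (possibly $d=0$)
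and $z$ is central. If $g\in\OO^*$ has constant term $\lambda$, then
$$
gxg^{-1}=z+g(x-z)g^{-1}\equiv z+\lambda c\,\sigma^d(\lambda^{-1})\pi^d
=z+c\pi^d\pmod{\pi^{d+1}}.
$$
So the coefficient of $\pi^d$ in $gxg^{-1}$ is again $c\notin\FF_q$.
\end{proof}

We now turn to generic matrices. Let $F=\FF_Q$, where $Q$ is a power of $q$,
and let $\bar F$ be its algebraic closure. Put
$$
r=2 \ \textrm{ if $q$ is odd},\qquad r=3\ \textrm{ if } q=2,\qquad D=r^2.
$$
Let $X=(X_1,\ldots,X_D)$ be a tuple of $r\times r$ matrices whose $\nu=r^4$
entries, collectively denoted by $\xi$, are independent commuting
indeterminates. The group $\GL_r(\bar F)$ acts on $\bar F(\xi)$ through
simultaneous conjugation of the $X_i$. We need two published results. The first
is due to Amitsur and Procesi and holds in every characteristic.

\begin{proposition}[{see \cite[Chapter~14]{Saltman}}]
\label{pro:AP}
The $\bar F$-algebra generated by $X_1,\ldots,X_D$ is a domain. Its ring of
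central quotients is a division algebra of degree $r$, whose centre consists of
the scalar matrices with entries in the field $\mathcal Z$ of
$\GL_r(\bar F)$-invariant elements of $\bar F(\xi)$.
\end{proposition}

\begin{proposition}[{\cite[Theorem~5.2]{CM}}]
\label{pro:CM}
The number of zeros in $F^{\nu+1}$ of an absolutely irreducible polynomial over
$F$ of degree $\delta$ in $\nu+1$ variables differs from $Q^\nu$ by at most
$$
(\delta-1)(\delta-2)Q^{\nu-1/2}+5\delta^{13/3}Q^{\nu-1}.
$$
\end{proposition}

Let $Y$ be the set of all ordered bases $y=(y_1,\ldots,y_D)$ of the $F$-vector
space $M_r(F)$.

\begin{lemma}
\label{lem:generic}
Let $f$ be a homogeneous polynomial over $F$ of degree $d\ge1$ in $D$
noncommuting variables, and suppose that $f$ takes a nonscalar value on $Y$.
If $Q\ge10^4d^5$, then there exists $y\in Y$ such that the characteristic
polynomial of $f(y)$ has a simple root in $F$.
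\end{lemma}

\begin{proof}
Let $\chi(\lambda,\xi)=\det(\lambda I-f(X))$. This is a polynomial over $F$ of
total degree $\delta\le rd\le3d$, monic of degree $r$ in $\lambda$, and its
coefficients as a polynomial in $\lambda$ lie in $\mathcal Z$.

We claim that $\chi$ is absolutely irreducible. The matrix $f(X)$ is not
scalar. By Proposition~\ref{pro:AP} it is a noncentral element of a division
algebra of prime degree $r$, so it has degree $r$ over $\mathcal Z$. Thus
$\chi$ is its minimal polynomial and is irreducible in $\mathcal Z[\lambda]$.
The irreducible factors of $\chi$ in $\bar F[\xi,\lambda]$ can be taken monic
in $\lambda$, and they are then permuted by $\GL_r(\bar F)$. This group is
connected, so it fixes each of them. Hence each factor lies in
$\mathcal Z[\lambda]$, which proves the claim.

By Proposition~\ref{pro:CM}, the number of zeros of $\chi$ in $F^{\nu+1}$ is at
least
$$
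Q^\nu\left(1-\frac{9d^2}{\sqrt Q}-\frac{5(3d)^5}{Q}\right)>\frac{Q^\nu}{2}.
$$
Since $q\nmid r$, the irreducible polynomial $\chi$ is separable in $\lambda$.
Its discriminant $\Delta(\xi)$ is therefore a nonzero polynomial of degree
$r(r-1)d$. Let $B(\xi)$ be the determinant of the $D\times D$ matrix whose
$i$-th row lists the entries of $X_i$. The nonzero polynomial $\Delta B$ has
degree at most $6d+9\le15d$, so it has at most $15dQ^{\nu-1}$ zeros in $F^\nu$.
These account for at most $45dQ^{\nu-1}<Q^\nu/2$ zeros of $\chi$. Any other zero
of $\chi$ gives a basis $y$ and a simple root as required.
\end{proof}

Finally, let $J_q$ be the group of all truncated power series
$x+c_2x^2+\cdots+c_qx^q$ over $\FF_q$, under composition modulo $x^{q+1}$.
Its order is $q^{q-1}$. The next lemma is the usual normal form computation for
such series.

\begin{lemma}
\label{lem:series}
The group $J_q$ has fewer than $q^3$ conjugacy classes.
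\end{lemma}

\begin{proof}
Let $f=x+\varphi$, where $\varphi=cx^{d+1}+\cdots$ with $c\ne0$ and
$1\le d\le q-1$. For $1\le j\le q-1-d$ and $w\in\FF_q$, let $g=x+\psi$ with
$\psi=wx^{j+1}$. Modulo $x^{d+j+2}$ we have
$$
f\circ g-g\circ f\equiv\varphi'\psi-\psi'\varphi\equiv(d-j)cw\,x^{d+j+1},
$$
and hence $g^{-1}\circ f\circ g\equiv f+(d-j)cw\,x^{d+j+1}$. If $j\ne d$, then
$d-j$ is nonzero in $\FF_q$, so the coefficient of $x^{d+j+1}$ can be made zero
without changing the earlier ones. Doing this for increasing $j$, we see that
$f$ is conjugate to the truncation of $x+cx^{d+1}+c'x^{2d+1}$ for some
$c'\in\FF_q$. So there are at most $1+(q-1)^2q<q^3$ classes.
\end{proof}

\section{Families of groups with large intersection density}
\label{sec:families}

We begin with Theorem~\ref{the:fixed}. Here the intersecting set is in general
not a subgroup. It is chosen so that its quotients avoid the depths at which
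Lemma~\ref{lem:skew}(i) does not apply.

\bigskip

\begin{proofof}{Theorem~\ref{the:fixed}}
Put $s=\lfloor N/k\rfloor$ and consider the unit groups
$$
G=\OO^*,\qquad U=\FF_q[\pi]^*,\qquad S=K[\pi^k]^*,\qquad Z=\FF_q[\pi^k]^*.
$$
Their orders are $(q^k-1)q^{kN}$, $(q-1)q^N$, $(q^k-1)q^{ks}$ and $(q-1)q^s$,
respectively. The group $G$ is an extension of the $q$-group $1+\pi\OO$ by
$K^*$, so it is solvable, and $|G:U|=mq^{(k-1)N}$. The subgroup $Z$ is central
and contained in $U$, so it acts trivially on the cosets of $U$.

Let $\F_0$ be the set of all elements $1+\sum_{i=1}^N c_i\pi^i$ with $c_i=0$
whenever $k\mid i$. It has $q^{k(N-s)}$ elements. If $x,y\in\F_0$ are distinct,
then the depth of $x^{-1}y=1+x^{-1}(y-x)$ is the first index at which $x$ and
$y$ differ, and this is not divisible by $k$. Hence $x^{-1}y\notin Z$, and
$x^{-1}y$ has a fixed point by Lemma~\ref{lem:skew}(i). It follows that $\F_0Z$
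is an intersecting set of size $|\F_0||Z|$, and so
$$
\rho(G,U)\ge\frac{|\F_0||Z|}{|U|}=q^{k(N-s)+s-N}=q^{(k-1)(N-s)}.
$$

By Lemma~\ref{lem:skew}(ii), every element of $S\setminus Z$ is a derangement.
Applying Lemma~\ref{lem:basic}(i) to a transversal of $Z$ in $S$ gives
$$
\rho(G,U)\le\frac{mq^{(k-1)N}}{mq^{(k-1)s}}=q^{(k-1)(N-s)},
$$
so equality holds.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:fixed}}
If $a<k-1$, the bound is smaller than $1$ and a regular cyclic group will do.
Otherwise put $N=\lfloor a/(k-1)\rfloor$. Then
$$
(k-1)(N-\lfloor N/k\rfloor)\ge\left(1-\frac1k\right)(k-1)N
\ge\left(1-\frac1k\right)a-k,
$$
and the first assertion follows from Theorem~\ref{the:fixed} and
Lemma~\ref{lem:basic}(iii). For the second, choose a prime
$k>\max\{q,1/\varepsilon\}$.
\end{proofof}

\begin{example}
{\rm
Suppose that $p=(q^k-1)/(q-1)$ is a prime, as in \cite{HKKMMO}. Then $k$ is a
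prime, and $k\nmid q-1$, since otherwise $k$ would be a proper divisor of $p$.
So Corollary~\ref{cor:fixed} applies to the degrees $pq^a$ whenever $k\ne q$.
For instance,
$$
I(7\cdot2^a)\ge2^{2a/3-3},\qquad I(31\cdot5^a)\ge5^{2a/3-3},\qquad
I(1093\cdot3^a)\ge3^{6a/7-7}.
$$
}
\end{example}

In the next construction the blocks are indexed by the set $Y$, and codewords
are replaced by matrix valued functions on $Y$. Having a zero coordinate is
replaced by having a simple eigenvalue in $F$ at some point of $Y$.

\bigskip

\begin{proofof}{Theorem~\ref{the:generic}}
We use the notation introduced before Lemma~\ref{lem:generic}. Let $N\ge1$
satisfy $Q\ge10^4N^5$, and put $R=F[t]/(t^{N+1})$. Let $A_d$ be the $F$-space of
functions $Y\to M_r(F)$ induced by homogeneous polynomials of degree $d$ in $D$
noncommuting variables. Since $A_dA_e\subseteq A_{d+e}$, the set
$$
P=\{I+f_1t+f_2t^2+\cdots+f_Nt^N\colon f_d\in A_d\}
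$$
of functions $Y\to\GL_r(R)$ is a finite $q$-group under pointwise
multiplication. The group $T=\GL_D(F)$ acts regularly on $Y$ by changes of
basis. A linear substitution preserves each $A_d$, so $T$ acts on $P$ by the
automorphisms $(\tau x)(y)=x(\tau^{-1}y)$. Fix $y^0\in Y$, let $e_1$ be the
first standard basis vector of $R^r$, and put
$$
G=P\rtimes T,\qquad U=\{x\in P\colon x(y^0)e_1\in Re_1\}.
$$

For every $d\ge 1$ the products of $d$ members of the basis $y^0$ span
$M_r(F)$. Hence evaluation at $y^0$ maps $P$ onto $I+tM_r(R)$. The orbit of
$Re_1$ under the latter group consists of all submodules $Rv$ with
$v\equiv e_1\pmod t$. Normalizing the first coordinate of $v$ to be $1$, we
obtain
\begin{equation}
\label{eq:index}
|P:U|=Q^{(r-1)N}.
\end{equation}

We claim that every $x=I+\sum f_dt^d\in P$ is conjugate in $G$ to an element of
$U$. It suffices to find $y\in Y$ and $v\equiv e_1\pmod t$ with $x(y)v\in Rv$.
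Indeed, after conjugating by an element of $T$ we may assume that $y=y^0$, and
then $h^{-1}xh\in U$ for any $h\in P$ with $h(y^0)e_1=v$.

If all the functions $f_d$ are scalar valued, take any $y$ and $v=e_1$.
Otherwise let $d$ be the least index such that $f_d$ takes a nonscalar value.
By Lemma~\ref{lem:generic} there is $y\in Y$ such that $f_d(y)$ has a simple
eigenvalue $\lambda_0\in F$. Simultaneous conjugation by $\GL_r(F)$ preserves
$Y$ and commutes with $f_d$, so we may assume that $f_d(y)e_1=\lambda_0e_1$.
By the choice of $d$,
$$
x(y)=zI+t^dM,\qquad\textrm{where } z\in R \textrm{ and }
M\equiv f_d(y)\pmod t.
$$
By Hensel's lemma the characteristic polynomial of $M$ factorizes over $R$ as
$(\lambda-\lambda_1)g(\lambda)$, where $\lambda_1\equiv\lambda_0\pmod t$ and
$g(\lambda_1)$ is a unit. Put $v=g(\lambda_1)^{-1}g(M)e_1$. Then
$v\equiv e_1\pmod t$, and $Mv=\lambda_1v$ by the Cayley--Hamilton theorem.
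Thus $x(y)v\in Rv$, and the claim is proved.

It remains to choose the parameters. Let $a\ge10^4q$, and let $Q=q^e$ be the
least power of $q$ with $Q\ge10^4a^5$. Then $Q\le a^6$. Write
$|T|=mQ^{D(D-1)/2}$, where $m$ is coprime to $q$ and $m\le|T|<Q^{81}$.
Let $N$ be the largest integer for which
$$
a'=a-e\left(\frac{D(D-1)}2+(r-1)N\right)\ge0.
$$
Since $e=O(\log a)$, we have $1\le N\le a$ for all large $a$, and so
$Q\ge10^4N^5$. Moreover $q^{a'}<Q^{r-1}\le Q^2$.

By \eqref{eq:index}, the action of $G\times\ZZ_{q^{a'}}$ on the cosets of
$U\times1$ has degree $n=mq^a$. By the claim, $P\times1$ is an intersecting
normal $q$-subgroup. It contains the kernel of the action, so the index of its
image in the induced permutation group is
$$
|T|q^{a'}<Q^{83}\le a^{498}.
$$
By Lemma~\ref{lem:basic}(ii) the intersection density equals $n$ divided by
this index. As $a\le\log_2n$, the theorem follows.
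\end{proofof}

\begin{proofof}{Theorem~\ref{the:isbell}}
The interval $[q^3,4q^3)$ contains two consecutive powers of $2$, and they are
not both congruent to $1$ modulo $q$. Let $\ell$ be one that is not. The
solvable group $T=\mathrm{AGL}_1(\FF_\ell)$ is doubly transitive on $\FF_\ell$,
and its order $m=\ell(\ell-1)<16q^6$ is coprime to $q$. Let $P$ be the direct
product of $\ell$ copies of $J_q$, indexed by $\FF_\ell$ and permuted by $T$,
and put
$$
G=P\rtimes T,\qquad U=\{(x_i)\in P\colon x_0=x_1\}.
$$
Then $G$ is solvable and $|G:U|=mq^{q-1}$.

By Lemma~\ref{lem:series}, every $x\in P$ has two coordinates that are
conjugate in $J_q$. Conjugation by an element of $T$ moves them to positions
$0$ and $1$, and conjugation by an element of $P$ then makes them equal. So
every element of $P$ has a fixed point, and $\rho(G,U)=q^{q-1}$ by
Lemma~\ref{lem:basic}(ii). The image of $P$ is the unique Sylow $q$-subgroup of
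the induced permutation group, which therefore has no derangement of $q$-power
order. Hence $f_q(m)>q-1$.
\end{proofof}

\begin{remark}
\label{rem:final}
{\rm
None of the three families is a counterexample to
Conjecture~\ref{conj:isbell}. In Theorem~\ref{the:fixed} the number $m$ is
fixed, but Lemma~\ref{lem:skew}(ii) provides derangements of $q$-power order as
soon as $N\ge k$. In Theorem~\ref{the:generic} the number $m$ grows, and the
nontrivial unipotent elements of $T$ are derangements. In
Theorem~\ref{the:isbell} both $q$ and $m$ grow. We do not know whether, for
fixed $q$ and $m$, there is always a constant $\gamma=\gamma(m,q)<1$ such that
$I(mq^a)=O(q^{\gamma a})$. By Corollary~\ref{cor:fixed}, any such constant is
at least $1-1/k$ for the values of $m$ in Theorem~\ref{the:fixed}.
}
\end{remark}

\end{document}
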